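\documentclass[preprint,aps,prd,eqsecnum,nofootinbib,tightenlines]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Str}{\mathop{\rm Str}\nolimits}
\newcommand{\PV}{\mathop{\rm PV}\nolimits}
\newcommand{\Ei}{\mathop{\rm Ei}\nolimits}
\newcommand{\mev}{{\rm\,MeV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quenched Chiral Perturbation Theory\\ for Vector Mesons Beyond One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the term of order $m_\pi$ in the masses of quenched vector mesons,
which has been known at one loop.  We show that graphs with any number of
hairpins contribute to it, and that their sum is the energy of a spin coupled
to the solution of a sinh-Gordon equation with a random source.  We compute
this energy through three loops and sum its three leading towers of
logarithms to all orders.  The term linear in $m_\pi$ is replaced by
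$-\pi R\,m_\pi/\ln(m_\pi^2/\Lambda_\rho^2)$, with calculated corrections, for
$m_\pi\gg\Lambda_\rho$.  The vector meson coupling survives only in the scale
$\Lambda_\rho$, and $R=1+0.275\,\delta^2+\dots$ depends only on the hairpin
parameter $\delta$.  The result extends to baryons.
\end{abstract}

\maketitle

\section{Introduction}

Lattice calculations in the quenched approximation omit the determinant of the
light quarks.  The $\eta'$ then stays light, and its propagator acquires a
double pole, the ``hairpin,'' which distorts the dependence of hadron masses on
the quark mass $m_q$.  This distortion is described by quenched chiral
perturbation theory (QChPT), which Sharpe~\cite{Sharpe} and Bernard and
Golterman~\cite{BG} built on the ghost quarks of Morel~\cite{Morel}.  The
strength of the hairpin is measured by the dimensionless number
$\delta=M_0^2/8\pi^2f^2$, which lattice data place near $0.1$~\cite{CPPACS}.

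Booth, Chiladze and Falk~\cite{BCF} extended QChPT to the vector mesons, using
the heavy meson formalism of Ref.~\cite{JMW}.  Their central result is that one
hairpin loop produces a term linear in the pion mass,
\begin{equation}\label{eq:BCF}
  m_\rho=\mu+C_{1/2}\,m_\pi+\dots\,,\qquad C_{1/2}=-4\pi g_2^2\,\delta\,,
\end{equation}
where $g_2$ is an axial coupling.  Baryon masses behave
similarly~\cite{LS}.  The calculation has since been generalized to partial
quenching and tensor mesons~\cite{CR}, to nonzero lattice spacing~\cite{GT} and
to finite range regulators~\cite{Hall}, and Eq.~(\ref{eq:BCF}) has been used
to extrapolate lattice data~\cite{CPPACS}.  As far as we know, all of this work
stops at one loop.

Is one loop enough?  In Ref.~\cite{BCF}, $M_0^2$ is counted as being of order
$m_q$, and further loops are then of higher order.  But $M_0$ does not vanish
with the quark mass.  A graph with $n$ hairpins can contribute
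$\delta^nm_\pi$ times powers of $\ln m_\pi$, and so compete with
Eq.~(\ref{eq:BCF}).  For the pion mass, the leading hairpin logarithms were
summed by Sharpe~\cite{Sharpe}, and in that sector they may be understood as
the average of a singlet phase~\cite{BDET}.  For a particle with spin the sum
is harder, because successive emissions do not commute.  Hairpin logarithms
are known to appear in baryon axial couplings at one loop~\cite{Kim}.

In this paper we identify all contributions of order $m_\pi$, evaluate them
through three loops, and sum the logarithms.  We will find
\begin{equation}\label{eq:intro}
  m_\rho-\mu\simeq-\,{\pi R(\delta)\,m_\pi\over\ln(m_\pi^2/\Lambda_\rho^2)}\,,
  \qquad \Lambda_\rho\ll m_\pi\ll4\pi f\,,
\end{equation}
where $R(\delta)$ is a spectral moment of the two-dimensional sinh-Gordon model
and is very close to one.  The precise statements are Eqs.~(\ref{eq:three})
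and (\ref{eq:main}).  We borrow two tools from other fields: the dimensional
reduction of random field models~\cite{AIM,PS}, and the renormalization group
for a spin impurity in a bosonic bath~\cite{Sengupta,BGT1,BGT2,CKMR}.  What is
new is the reduction of QChPT to these models, the three loop calculation at
nonzero mass, and the mass formula which follows.

\section{Quenched chiral perturbation theory}\label{sec:QChPT}

We use the notation of Ref.~\cite{BCF}.  The Goldstone fields form a
supermatrix $\Sigma=e^{2i\Pi/f}$, with $f\approx130\mev$, and we write
$\Phi_0=\Str\Pi$.  Their Euclidean Lagrangian is
\begin{equation}\label{eq:LG}
  {\cal L}={f^2\over8}\Str[\partial_\mu\Sigma\,\partial_\mu\Sigma^\dagger]
  -{f^2B_0\over4}\Str[{\cal M}(\Sigma+\Sigma^\dagger)]
  +{M_0^2\over2}\,\Phi_0^2+\dots\,.
\end{equation}
The static vector mesons form a supermatrix $N_\mu$, for which (in Minkowski
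notation)
\begin{equation}\label{eq:LV}
  {\cal L}_V=-i\Str[N_\mu^\dagger\,v\cdot{\cal D}N^\mu]
  +ig_2\Str[\{N_\mu^\dagger,N_\nu\}A_\lambda]\,
  v_\sigma\epsilon^{\mu\nu\lambda\sigma}
  +\mu_0\Str[N_\mu^\dagger]\Str[N^\mu]+\dots\,,
\end{equation}
with $A_\lambda=\partial_\lambda\Pi/f+\dots$.  The dots in
Eqs.~(\ref{eq:LG}) and (\ref{eq:LV}) stand for all other terms allowed by the
symmetries.  They include the couplings $A_0$, $A_N$, $g_{1,3,4}$ and
$\lambda_{1,2}$ of Ref.~\cite{BCF}, and potentials in $\Phi_0$.  We study a
flavor off-diagonal meson such as the $\rho^+$, and hold both $M_0$ and
$\mu_0$ fixed as $m_q\to0$.  The quarks are degenerate until
Sec.~\ref{sec:unequal}.

\subsection{The hairpin as a random source}

The hairpin vertex may be written as an average over a real Gaussian field
$\nu(x)$,
\begin{equation}\label{eq:HS}
  e^{-{1\over2}M_0^2\int\Phi_0^2}=\overline{e^{{i\over2}f\int\nu\,\Phi_0}}\,,
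  \qquad
  \overline{\nu(x)\nu(y)}=32\pi^2\delta\;\delta^{(4)}(x-y)\,.
\end{equation}
At fixed $\nu$ the propagators have no double poles.  Every vacuum graph
contains a closed quark line and is canceled by its ghost partner, so the
partition function does not depend on $\nu$.  We may therefore compute a
correlation function at fixed $\nu$ and average afterwards.

Let $p$ denote a momentum of order $m_\pi$, and count $\nu$ as being of order
$p^2$.  The source term is then of the same order as the kinetic term.
Moreover, the average in Eq.~(\ref{eq:HS}) replaces two factors of $\nu$ by a
delta function, of order $p^4$, with a dimensionless coefficient.  Hence {\it
averaging does not change the chiral order of a graph}, however many hairpins
it creates.

Any other explicit factor of $\Phi_0$ acts on Eq.~(\ref{eq:HS}) as
$-(2i/f)\,\delta/\delta\nu$.  Integrating by parts in the Gaussian average
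turns it into $-if\nu/2M_0^2$, up to contact terms of the same dimension, so it
too counts as $p^2$.  Terms built from $\Phi_0$ alone, such as
$A_0(\partial\Phi_0)^2$ or $\Phi_0^4$, become operators of dimension six or
more in the weight for $\nu$.  They are suppressed by at least $p^2$.

\subsection{Power counting}

Consider a graph for the vector meson self-energy with $n$ loops {\it at fixed
$\nu$}.  Let $d$ be the chiral order of a vertex.  By the usual
counting~\cite{Weinberg}, the renormalized graph scales as $p^D$ up to
logarithms, where
\begin{equation}\label{eq:D}
  D=1+2n+\sum_{\rm Goldstone}(d-2)+\sum_{\rm heavy}(d-1)\,,
\end{equation}
and the sums run over the vertices off and on the heavy line.  The only vertex
with a negative contribution is the vector hairpin $\mu_0$, which has $d=0$.

To bound the number of these, remove the heavy line.  What remains is a set of
connected Goldstone clusters.  A cluster with $k$ legs on the heavy line and
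$l$ loops of its own contributes $k-1+l$ to $n$.  The clusters with $k=1$ and
$l=0$ are trees ending on sources, and are flavor diagonal.  Every other
cluster contributes at least $k/2$, so together these have at most $2n$ legs.
For $n\ge1$, these legs divide the heavy line into two outer stretches and at
most $2n-1$ inner ones.  On an outer stretch the meson is off-diagonal, and
$\mu_0$ cannot act.  On an inner stretch it can act only once, since two
insertions would enclose a closed quark line.  There are thus at most $2n-1$
insertions, and $D\ge2$ for every graph with $n\ge1$.  For $n=0$ there are no
insertions at all.

It follows that at each order in $\delta$, the terms of order $m_\pi$ come
from the graphs with $n=0$, Goldstone vertices with $d=2$, and heavy vertices
with $d=1$.  All other graphs are of order $m_\pi^2$ or smaller, up to
logarithms.

\subsection{The leading graphs}

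The sum of the trees is the classical solution in the presence of $\nu$.  The
source is proportional to the unit matrix, and so is the solution.  With
$\Pi={i\over2}f\theta\,{\bf 1}$, the field equation is
\begin{equation}\label{eq:shG}
  -\partial^2\theta+2B_0m_q\sinh\theta=\nu\,.
\end{equation}
The connection in ${\cal D}_\mu$ vanishes in this background, as do all
vertices which contain $\Str N$ or $\Str A$.  Only $g_2$ remains.  In the rest
frame it gives the Hamiltonian $\pm ig_2\,{\bf S}\cdot\nabla\theta$, where
${\bf S}$ is the spin of the meson; the sign is immaterial.  The mass shift
$E$ of order $m_\pi$ is therefore determined by
\begin{equation}\label{eq:W}
  W(T)=\overline{{\rm T}\exp\Big(ig_2\int_0^Td\tau\;
  {\bf S}\cdot\nabla\theta(\tau,{\bf 0})\Big)}\;\sim\;e^{-ET}\,.
\end{equation}
We will keep the spin $J$ arbitrary, and define
\begin{equation}
  C=J(J+1)\,,\qquad a=4g_2^2\,\delta\,.
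\end{equation}

Equation~(\ref{eq:shG}) is a random field equation, to which the theorem of
Parisi and Sourlas applies~\cite{AIM,PS}.  It states that if
$-\partial^2\theta+V'(\theta)=\nu$ in four dimensions, with white noise of
strength $\Gamma$, then to all orders of perturbation theory the correlation
functions at points in a plane are those of the two-dimensional action
$(4\pi/\Gamma)\int d^2x\,[{1\over2}(\partial\theta)^2+V]$.\footnote{A
nonperturbative proof for the sinh-Gordon potential, with an added mass term,
is given in Ref.~\cite{BDV}.  We need only the perturbative statement.}
Here this action is
\begin{equation}\label{eq:2d}
  {1\over8\pi\delta}\int d^2x\,
  \Big[{1\over2}(\partial\theta)^2+2B_0m_q\cosh\theta\Big]\,,
\end{equation}
the sinh-Gordon model.  Its only divergences are tadpoles.  Normal ordering
removes them and replaces $2B_0m_q$ by a mass $m^2\propto m_q^{1/(1+\delta)}$,
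which is Sharpe's result~\cite{Sharpe}.

Any two points lie in a plane, so the full two point function is
\begin{equation}\label{eq:G}
  G(r)=\overline{\theta(x)\theta(0)}=4\delta\int d\varrho(s)\,K_0(\sqrt s\,r)\,,
  \qquad\int d\varrho=1\,,
\end{equation}
where $d\varrho\ge0$ is the spectral measure of the sinh-Gordon field and
$r=|x|$.  The charged pion propagator is the average of
$(-\partial^2+2B_0m_q\cosh\theta)^{-1}$.  This is the response function of
Eq.~(\ref{eq:shG}), which the supersymmetry of Ref.~\cite{PS} equates to
$-G'(r)/16\pi^2\delta r$.  Hence the lowest mass in $d\varrho$ is the physical
pion mass, $m_\pi=m\,[1+O(\delta^2)]$.

\section{Nonanalytic corrections to vector meson masses}

We expand Eq.~(\ref{eq:W}) in connected correlation functions of $\theta$.  The
two point function is of order $\delta$, with a correction of order $\delta^3$.
The connected four point function is of order $\delta^3$, and the higher ones
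begin at $\delta^5$.  Through three loops we therefore need the graphs for a
free field, and two corrections from its self-interaction.  We set $m_\pi=1$ in
the intermediate steps.

\subsection{Free hairpins}

For a free field, the contraction of two vertices on the heavy line is
\begin{equation}\label{eq:k}
  g_2^2\,\overline{\partial_i\theta(\tau)\,\partial_j\theta(0)}
  =a\,\delta_{ij}\,k(|\tau|)\,,\qquad
  k(\tau)={K_1(\tau)\over\tau}
  =\int_1^\infty d\omega\,\sqrt{\omega^2-1}\;e^{-\omega\tau}\,.
\end{equation}
We regulate by evaluating the two point function at $|\tau|+\eps$; this
defines the coupling $a=a(\eps)$.  Terms proportional to $1/\eps$ in $E$ are
independent of the quark mass and are absorbed in $\mu$.  It is convenient to
write
\begin{equation}
  L=\ln{2e^{-\gamma}\over m_\pi\eps}\,,\qquad
  \sigma(\omega)={\sqrt{\omega^2-1}\over\omega}\,e^{-\eps\omega}\,,
\end{equation}
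where $\gamma$ is Euler's constant.

Label a graph by the order of its vertices, so that $1212$ is a pair of crossed
lines.  In $\ln W$, the spin factor $s$ of each graph is replaced by its
cumulant~\cite{Gatheral}.  This is $s_{12}-C^2$ for two lines, and
$s_{123}-C(s_{12}+s_{13}+s_{23})+2C^3$ for three.  It vanishes unless all the
lines are linked by crossings.  The factors follow from
$S_iXS_i=[C-{1\over2}\ell(\ell+1)]X$, for a tensor $X$ of rank $\ell$:
\begin{equation}
\begin{array}{lll}
  \mbox{graph}&\mbox{spin factor}\qquad\qquad&\mbox{cumulant}\\[2pt]
  1212&C(C-1)&-C\\
  121323,\ 123132,\ 123213\qquad&C(C-1)^2&C\\
  123123&C(C-1)(C-2)&2C
\end{array}
\end{equation}
Each line carries a factor $-a$, and each interval between vertices gives an
energy denominator.  Let $\omega_{12}=\omega_1+\omega_2$, and so on.  The graph
$121323$ gives $1/\omega_1\omega_{12}\omega_2\omega_{23}\omega_3$.  After
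relabeling, the other three graphs with three lines combine to
\begin{equation}
  {1\over\omega_{12}\omega_{23}\omega_{123}}
  \Big({1\over\omega_1\omega_2}+{1\over\omega_2\omega_3}
  +{2\over\omega_1\omega_3}\Big)
  ={1\over\omega_1\omega_2\omega_3\,\omega_{123}}
  \Big({1\over\omega_{12}}+{1\over\omega_{23}}\Big)\,.
\end{equation}
We obtain
\begin{equation}\label{eq:Efree}
  E_{\rm free}=C\left[a\,h(\eps)+a^2\,v(\eps)+a^3(I_a+2I_b)+\dots\right]\,,
\end{equation}
where $h(\tau)=\int_\tau^\infty k$, $v(\tau)=\int_\tau^\infty h^2$, and
\begin{equation}
  I_a=\int d^3\omega\,{\sigma_1\sigma_2\sigma_3\over\omega_{12}\,\omega_{23}}\,,
  \qquad
  I_b=\int d^3\omega\,{\sigma_1\sigma_2\sigma_3\over\omega_{12}\,\omega_{123}}
  =\int_\eps^\infty d\tau\,h\,v\,.
\end{equation}

\subsection{The integrals}

Let $y(\tau)=\int_\tau^\infty K_0$, so that $y(0)=\pi/2$.  One verifies by
differentiation that
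\begin{equation}
  h=K_1-y\,,\qquad
  u\equiv\int_\tau^\infty h=K_0-\tau h\,,\qquad
  v=2\tau(K_1^2-K_0^2)-2yK_0-\tau h^2\,.
\end{equation}
Dropping terms which vanish as $\eps\to0$, we have
\begin{equation}\label{eq:hv}
  h(\eps)={1\over\eps}-{\pi\over2}\,,\qquad
  v(\eps)={1\over\eps}-\pi(L-1)\,.
\end{equation}
The first of these gives $E=-{\pi\over2}Ca\,m_\pi$, which for $J=1$ is
Eq.~(\ref{eq:BCF}).  The second is a term of order $m_\pi\ln m_\pi$.

The integral $I_b$ involves the moments $c_n=\int_0^\infty d\tau\,\tau^nK_0^3$.
It is shown in Ref.~\cite{BBBG} that
\begin{gather}
  c_0={3\,\Gamma({1\over3})^6\over2^{17/3}\pi}=6.94882\,,\qquad
  c_2={c_0\over9}-{\pi^4\over24c_0}\,,\qquad
  c_1={3\over4}L_{-3}(2)\,,\qquad c_3=L_{-3}(2)-{2\over3}\,,\nonumber\\
  (n+1)^4c_n-2(5n^2+20n+21)\,c_{n+2}+9c_{n+4}=0\,,\label{eq:cn}
\end{gather}
where $L_{-3}(2)=0.781302$ is a Dirichlet $L$-value.  Two integrations by parts
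give
\begin{equation}\label{eq:Ibparts}
  I_b=u(\eps)v(\eps)-{1\over2}\eps^2h(\eps)^3
  -\int_\eps^\infty K_0h^2+{3\over2}\int_\eps^\infty\tau K_1h^2\,,
\end{equation}
with $u(\eps)=L-1+\pi\eps/2+\dots$.  We now insert $h=K_1-y$.  Factors of $y$
are removed by parts, using $y'=-K_0$ and
\begin{gather}
  (K_0^2)'=-2K_0K_1\,,\qquad(\tau K_0+y)'=-\tau K_1\,,\nonumber\\
  [\tau^2(K_0^2-K_1^2)]'=2\tau K_0^2\,,\qquad
  (\tau K_0K_1)'=-\tau(K_0^2+K_1^2)\,.
\end{gather}
What remains are the integrals
$M_{n,j}=\int_\eps^\infty\tau^{n-1}K_0^{3-j}(\tau K_1)^j$.  These obey
\begin{equation}
  nM_{n,j}-(3-j)M_{n,j+1}-jM_{n+2,j-1}
  =-\eps^nK_0(\eps)^{3-j}\,[\eps K_1(\eps)]^j\,,
\end{equation}
which reduces them to $c_0$ and $c_2$.  The six integrals which we need, each
from $\eps$ to $\infty$, are
\begin{align}
  \int K_0K_1^2&={L-1\over\eps}-{c_0\over6}-{3c_2\over2}\,,&
  \int\tau K_1^3&={1\over\eps}-{c_0\over2}+{3c_2\over2}\,,\nonumber\\
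  \int K_0K_1y&={\pi\over4}L^2-{c_0\over2}\,,&
  \int\tau K_1^2y&={\pi\over2}L-{\pi\over4}-{c_0\over4}-{3c_2\over4}\,,\\
  \int K_0y^2&={\pi^3\over24}\,,&
  \int\tau K_1y^2&={\pi^3\over24}-{\pi\over2}+{c_0\over6}-{3c_2\over2}\,.
  \nonumber
\end{align}
The terms $L/\eps$ cancel in Eq.~(\ref{eq:Ibparts}), leaving
\begin{equation}\label{eq:Ib}
  I_b={1\over\eps}-{\pi\over2}\Big(L^2-L-{1\over2}\Big)+{\pi^3\over48}
  -{7\over12}c_0+{15\over4}c_2\,.
\end{equation}

For $I_a$, partial fractions in $\omega_2$ give
\begin{equation}
  I_a=2\int_1^\infty d\omega\,\sigma(\omega)H_+(\omega)H_-(\omega)\,,\qquad
  H_\pm(\omega)=\PV\!\int_1^\infty{\sigma(\omega')\,d\omega'\over\omega'\pm\omega}\,.
\end{equation}
We split the integral at $\omega_0$, with $1\ll\omega_0\ll\eps^{-1/2}$.  Below
$\omega_0$ we put $\omega=\cosh w$, and find
$H_\pm=L-w\tanh w\mp\pi/(2\cosh w)$.  This region contributes
\begin{equation}
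  2\int_0^{w_0}dw\,{\sinh^2w\over\cosh w}
  \Big[(L-w\tanh w)^2-{\pi^2\over4\cosh^2w}\Big]
  =-\pi(L-1)^2-{\pi^3\over2}+\dots\,.
\end{equation}
The dots stand for $\omega_0$ times a polynomial in $\ln\eps\omega_0$, which is
independent of $m_\pi$ when dimensions are restored.  Above $\omega_0$ we put
$z=\eps\omega$.  To first order in the mass,
$H_+=e^zE_1(z)-\pi/2\omega$ and $H_-=-e^{-z}\Ei(z)+\pi/2\omega$.  Since
$E_1(z)+e^{-2z}\Ei(z)=\PV\int_1^\infty dp\,e^{-zp}[1/p-1/(p-2)]$, the term
linear in $m_\pi$ is
\begin{equation}
  \pi\int_0^\infty{dz\over z}\left[E_1(z)+e^{-2z}\Ei(z)\right]
  =\pi\,\PV\!\int_1^\infty{2\ln p\;dp\over p\,(p-2)}={\pi^3\over4}\,.
\end{equation}
Adding the two regions,
\begin{equation}\label{eq:Ia}
  I_a={{\rm const}\over\eps}-\pi(L-1)^2-{\pi^3\over4}\,.
\end{equation}

\subsection{Interacting hairpins}

The term of order $g_2^2$ in $E$ depends only on $G$, so we can give it to all
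orders in $\delta$.  By Eq.~(\ref{eq:G}), it is the one loop result averaged
over $d\varrho$:
\begin{equation}\label{eq:R}
  E\big|_{g_2^2}=-{\pi\over2}\,C\,a\,R(\delta)\,m_\pi\,,\qquad
  R(\delta)=\int d\varrho(s)\,{\sqrt s\over m_\pi}\ \ge1\,.
\end{equation}
The integral converges at each order, because the interaction carries a factor
$m^2$ and the continuum falls as $ds/s^3$, up to logarithms.  The measure
$d\varrho$ is fixed by the known form factors of the sinh-Gordon
model~\cite{FMS}, but its first correction will be enough for us.

The canonical field in Eq.~(\ref{eq:2d}) has the quartic coupling
$8\pi\delta\,m^2$.  The sunset graph gives the continuum
$d\varrho=\varsigma(s)\,ds/(s-1)^2$ for $s\ge9$, where
$\int ds\,\varsigma(s)K_0(\sqrt s\,r)={8\over3}\delta^2K_0(r)^3$.  Hence
$R-1=\int ds\,\varsigma\,(\sqrt s-1)/(s-1)^2$.  We expand in $1/\sqrt s$, and
use $\int_0^\infty dr\,r^nK_0(\sqrt s\,r)
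=2^{n-1}\Gamma({n+1\over2})^2s^{-(n+1)/2}$, to find
\begin{align}
  R&=1+{8\over3}\,\delta^2\sum_{n\ge2}
  {(-1)^n\lfloor n/2\rfloor\,c_n\over2^{n-1}\,\Gamma({n+1\over2})^2}
  +O(\delta^3)\nonumber\\
  &=1+{8\over3}\,\delta^2\,(0.1197-0.0287+0.0149-0.0041+0.0017-0.0005+\dots)
  +O(\delta^3)\nonumber\\
  &=1+0.275\,\delta^2+O(\delta^3)\,.
\end{align}
As a check, the terms with odd $n$ give the weight of the continuum,
$0.0888\,\delta^2$.  This agrees with the value
$({1\over2}-{\pi^2\over24})\delta^2$ which follows from the exact wave function
renormalization~\cite{KW}.

The other correction comes from the connected four point function.  Iterating
Eq.~(\ref{eq:shG}) once, this is
$-m^2\int d^4x\,\Delta(x_1-x)\,G(x_2-x)\,G(x_3-x)\,G(x_4-x)$, plus three terms
in which the ordinary propagator $\Delta$ is on another leg.  For points on the
heavy line, each gradient is parallel to ${\bf x}$.  The four spin matrices are
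then all equal to $\hat{\bf x}\cdot{\bf S}$, the time ordering is irrelevant,
and each leg may be integrated over time separately.  With $r=|{\bf x}|$, this
turns $\Delta$ into $e^{-mr}/4\pi r$ and $G$ into $4\pi\delta\,e^{-mr}/m$.  The
angular average of $(\hat{\bf x}\cdot{\bf S})^4$ is $C(3C-1)/15$, and so the
contribution to $E$ is
\begin{equation}\label{eq:E4}
  {4g_2^4m^2\over4!}\,(4\pi\delta)^3\,{C(3C-1)\over15}
  \int_0^\infty dr\,(1+mr)\,e^{-4mr}
  ={\pi^3\over72}\,C(3C-1)\,a^2\delta\,m\,.
\end{equation}

Collecting Eqs.~(\ref{eq:Efree}), (\ref{eq:hv}), (\ref{eq:Ib}), (\ref{eq:Ia}),
(\ref{eq:R}) and (\ref{eq:E4}), we have the complete term of order $m_\pi$
through three loops:
\begin{align}
  E=-{\pi\over2}\,C\,m_\pi\Big\{\,&a\,(1+0.275\,\delta^2)
  +a^2\Big[2L-2-{\pi^2\over36}(3C-1)\,\delta\Big]\nonumber\\
  &+a^3\left[4L^2-6L+d_3\right]+O(\delta^4)\Big\}\,,\label{eq:three}
\end{align}
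where
\begin{equation}
  d_3=1+{5\pi^2\over12}+{2c_0\over3\pi}+{5\pi^3\over8c_0}=9.376\,.
\end{equation}

\subsection{Summing the logarithms}

A subgraph on the heavy line is at most linearly divergent, and each
self-interaction of $\theta$ lowers its degree of divergence by two.  The
counterterms on the line are therefore those of the massless free field, for
which $k=1/\tau^2$.  In particular, the running of $a$ has no separate
dependence on $\delta$.

A spin coupled to a free field with correlation function $\kappa/\tau^2$ is the
Bose--Kondo model~\cite{Sengupta,CKMR}.  Its beta function for a representation
${\cal R}$ of any group is given in Eq.~(1.23) of Ref.~\cite{BGT2}.  In our
normalization it reads
\begin{equation}\label{eq:BGT}
  -{d\kappa\over d\ln\eps}=C_A\kappa^2-{1\over2}C_A^2\kappa^3
  +\left(2q\,C_A^3-\pi^2Q_{\cal R}\right)\kappa^4+\dots\,,
\end{equation}
where $C_A$ is the adjoint Casimir and
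$Q_{\cal R}=d_A^{abcd}d_{\cal R}^{abcd}/C_{\cal R}\dim{\cal R}$.  For spin $J$,
$C_A=2$ and $Q_{\cal R}=2C-{2\over3}$.  Only the pure number $q$ depends on the
scheme.  It is $1/4$ in minimal subtraction~\cite{BGT1}, but we need its value
for our cutoff.

Since $q$ does not depend on the group, we may find it in the planar limit of
the fundamental representation of $SU(N)$, following the method of
Ref.~\cite{BGT1}.  There $C_A=2C_{\cal R}$ and $Q_{\cal R}=C_A^3/24$, so for
$\alpha=C_{\cal R}\kappa$ the beta function is
$2\alpha^2-2\alpha^3+(16q-\pi^2/3)\alpha^4$.  No lines cross, and the
propagator ${\cal W}$ of the heavy line, with its linear divergence removed,
obeys
\begin{equation}
  {\cal W}(\tau)+\alpha\int_0^\tau ds\,{\cal H}(s)\,{\cal W}(\tau-s)=1\,,\qquad
  {\cal H}(\tau)=\int_\tau^\infty{{\cal W}(s)\,ds\over(s+\eps)^2}\,.
\end{equation}
Let $l=\ln(1+\tau/\eps)$.  Iteration gives, for large $l$,
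\begin{align}
  (\tau+\eps){\cal H}&=1-\alpha(l+1)
  +\alpha^2\Big({3\over2}l^2+4l+4-{\pi^2\over6}\Big)+\dots\,,\\
  {\cal W}&=1-\alpha l+\alpha^2\Big({3\over2}l^2+l-{\pi^2\over6}\Big)
  -\alpha^3\Big({5\over2}l^3+4l^2+(4-\pi^2)\,l+{\rm const}\Big)+\dots\,.
  \nonumber
\end{align}
There are no vertex corrections, so $\alpha{\cal W}^2$ must be independent of
$\eps$.  This requires the beta function to be
$2\alpha^2-2\alpha^3+(8-\pi^2/3)\alpha^4$.  Thus $q=1/2$.

The coupling in Eq.~(\ref{eq:W}) is imaginary, because the hairpin has the sign
opposite to that of an ordinary propagator.  We must therefore set $\kappa=-a$
in Eq.~(\ref{eq:BGT}):
\begin{equation}\label{eq:beta}
  {da\over d\ln\eps}=2a^2+2a^3
  +\Big[8-2\pi^2\Big(C-{1\over3}\Big)\Big]a^4+\dots\,.
\end{equation}
Unlike that of a physical impurity, this coupling {\it grows\/} at long
distances.  Let $\bar a$ be its value at $\eps=2e^{-\gamma}/m_\pi$, where
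$L=0$.  Then $\bar a=a+2La^2+(4L^2+2L)a^3+\dots$, and $\bar a-2\bar a^2$
reproduces all the logarithms in Eq.~(\ref{eq:three}).  This is an independent
check on the calculation.

To state the result without reference to a scheme, we define an effective
coupling $x$ by
\begin{equation}\label{eq:x}
  E=-{\pi\over2}\,J(J+1)\,R(\delta)\,m_\pi\,x(m_\pi)\,.
\end{equation}
Setting $L=0$ and using Eq.~(\ref{eq:R}), we have
$x=\bar a+e_2\bar a^2+e_3\bar a^3+\dots$.  The first coefficient is exactly one,
and $e_2=-2+O(\delta)$ and $e_3=d_3+O(\delta)$ contain no logarithms.  Such a
change of variable leaves the first two terms of Eq.~(\ref{eq:beta}) unchanged,
and adds $2(e_3-e_2^2-e_2)$ to the third coefficient.  Hence
\begin{equation}\label{eq:RG}
  -m_\pi{dx\over dm_\pi}=2x^2+2x^3+b\,x^4+O(x^5)\,,
\end{equation}
where the first two coefficients hold to all orders in $\delta$, and
\begin{equation}
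  b=6+{3\pi^2\over2}+{4c_0\over3\pi}+{5\pi^3\over4c_0}-2\pi^2J(J+1)+O(\delta)\,.
\end{equation}
For $J=1$, $b=-10.15+O(\delta)$.  Equation~(\ref{eq:RG}), with the initial value
from Eq.~(\ref{eq:three}), determines all terms $\delta^nL^k\,m_\pi$ with
$k\ge n-3$.  Its integral is $t=1/x+\ln x+({1\over2}b-1)x+O(x^2)$, where
$t=\ln(m_\pi^2/\Lambda_\rho^2)$ and $\Lambda_\rho$ is the constant of
integration.  Inverting, we arrive at our main result,
\begin{equation}\label{eq:main}
  m_\rho=\mu-{\pi R(\delta)\,m_\pi\over
  t+\ln t+\left(\ln t+1-{1\over2}b\right)/t+O(\ln^2t/t^2)}+\dots\,.
\end{equation}
The dots are terms of order $m_\pi^2$, up to logarithms, at each order in
$\delta$.  The coupling $g_2$ appears only through $\Lambda_\rho$, which is of
order $\eps^{-1}a^{-1/2}e^{-1/2a}$.

\subsection{Unequal quark masses}\label{sec:unequal}

The power counting of Sec.~\ref{sec:QChPT} holds for any diagonal mass matrix.
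Each flavor and its ghost now have their own field $\theta_i$, which solves
Eq.~(\ref{eq:shG}) with the mass $m_i$ and the {\it same\/} source $\nu$.  The
meson $q_i\bar q_j$ couples to ${1\over2}(\theta_i+\theta_j)$.  The massless
limit is unchanged, and so is Eq.~(\ref{eq:beta}).

Let $m_{ii}$ be the physical mass of a pion made of two quarks of mass $m_i$.
After normal ordering, the Fourier transform of $\overline{\theta_i\theta_j}$ is
$32\pi^2\delta/(p^2+m_{ii}^2)(p^2+m_{jj}^2)+O(\delta^3)$.  This is the average
of the degenerate propagator over squared masses between $m_{ii}^2$ and
$m_{jj}^2$.  For a fixed ratio of quark masses, we conclude that
\begin{equation}
  E_{ij}=-\pi\,\bar m\,\bar a\left[1+O(\bar a)+O(\delta^2)\right]\,,\qquad
  \bar m={m_{ii}+m_{jj}\over4}
  +{m_{ii}^2+m_{ii}m_{jj}+m_{jj}^2\over3(m_{ii}+m_{jj})}\,,
\end{equation}
with $\bar a$ evaluated at the scale $\bar m$.  The leading logarithms in the
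$K^*$ mass are thus summed by using the running coupling in the one loop
formula of Ref.~\cite{BCF}.

\section{Phenomenology}

Equation~(\ref{eq:main}) has one free parameter, $\Lambda_\rho$, in place of
$C_{1/2}$.  The factor $R$ is of little numerical importance, since its
$\delta^2$ term is about $0.3\%$ for $\delta=0.1$.  We set $R=1$ below and
neglect the $O(\delta)$ term in $b$.  The estimates which follow are
illustrations, not fits to lattice data.

\subsection{The quenched $\rho$ mass}

The constant $C_{1/2}$ is now a function, $C_{1/2}(m_\pi)=-\pi x(m_\pi)$.  Its
variation is predicted with no further input.  For two pion masses,
\begin{equation}\label{eq:rel}
  {\pi\over|C_{1/2}(m_1)|}-{\pi\over|C_{1/2}(m_2)|}
  =\ln{m_1^2\over m_2^2}\;[1+O(x)]\,.
\end{equation}
The CP-PACS Collaboration found $C_{1/2}=-0.071(8)$ in its preferred fit, and
$C_{1/2}\approx-0.29$ in a more general but less stable one.  It quotes
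$-0.71$ as the phenomenological estimate~\cite{CPPACS}.  Let us take each of
these as the value at $m_\pi=500\mev$, and use Eq.~(\ref{eq:RG}) to evolve it to
$140\mev$.  The first becomes $-0.075$, a change of $6\%$.  The second becomes
$-0.39$, a change of one third.  In both cases the last two terms of
Eq.~(\ref{eq:RG}) are small corrections.  For the third, the leading term alone
drives $x$ from $0.23$ to $0.53$, where the three terms are comparable.  The
expansion then fails before the physical pion mass is reached.

The same is true for the values $M_0=400\mev$ and $g_2=0.75$ considered in
Ref.~\cite{BCF}, which give $\delta=0.12$ and $a=0.27$.  At $L=0$, the terms of
order $a$, $a^2$ and $a^3$ in Eq.~(\ref{eq:three}) are $0.27$, $-0.16$ and
$0.18$.  For couplings of this size, the one loop coefficient cannot be trusted
even as a description of the term of order $m_\pi$.

\subsection{The baryon-meson mass ratio}

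The argument of Sec.~\ref{sec:QChPT} applies to the static baryons of
Ref.~\cite{LS}, and is simpler because there is no analogue of $\mu_0$.  The
background is a flavor singlet, so it does not connect the nucleon to the
$\Delta$.  It couples to the nucleon spin with strength $3F-D$, where $F$ and
$D$ are the usual axial couplings.  Equations~(\ref{eq:three}), (\ref{eq:x}) and
(\ref{eq:RG}) therefore hold for the nucleon, with $J={1\over2}$,
$a=4(3F-D)^2\delta$ and $b=14.53+O(\delta)$.  At one loop they give
$E=-{3\over2}\pi(3F-D)^2\delta\,m_\pi$, in agreement with Ref.~\cite{LS}.  If
$\mu_N$ is the constant term in the nucleon mass, then
\begin{equation}
  {m_N\over m_\rho}={\mu_N\over\mu}\left[1+\pi R\,m_\pi
  \left({x_\rho\over\mu}-{3x_N\over8\mu_N}\right)+\dots\right]\,.
\end{equation}
The first two coefficients of Eq.~(\ref{eq:RG}) do not depend on the spin.  As
a result, $1/x_\rho-1/x_N$ is independent of the quark mass in the leading
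logarithmic approximation.

\section{Discussion and Conclusions}

At fixed $M_0$, the leading nonanalytic term in a quenched vector meson mass is
not a constant times $m_\pi$.  It receives contributions from every order in
the loop expansion, and these are described by Eqs.~(\ref{eq:shG}) and
(\ref{eq:W}).  Of the many couplings in the quenched Lagrangian, only $g_2$ and
$\delta$ enter.  This extends to all orders, for the term of order $m_\pi$,
Chow's one loop observation that the hairpin axial couplings do not affect the
quenched singularities~\cite{Chow}.  Summing the logarithms gives
Eq.~(\ref{eq:main}), whose leading coefficient is fixed by the spin of the
hadron and by $R(\delta)$.

Our results hold order by order in $\delta$ and, after resummation, for
$m_\pi\gg\Lambda_\rho$.  They do not determine the strict chiral limit, where
the coupling is strong.  The pole in Eq.~(\ref{eq:intro}) marks the failure of
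the approximation, and should not be read as a singularity of the mass.  For
$J=1$ the truncated right hand side of Eq.~(\ref{eq:RG}) vanishes at
$x\approx0.55$, but this lies outside its range of validity and is not evidence
for a fixed point.  To go further one would need to solve Eq.~(\ref{eq:W})
nonperturbatively.

We have also kept the assumptions of Ref.~\cite{BCF}, that QChPT describes
quenched QCD at low energies and that the vector mesons may be treated as
static particles, with $\rho\to\pi\pi$ omitted.  We have not studied the
annihilation graphs of the flavor diagonal mesons.  Within this framework, the
accuracy of the one loop formula can now be judged from the fitted value of
$C_{1/2}$ itself.  By Eq.~(\ref{eq:rel}), it is adequate between two pion masses
when $|C_{1/2}|\ln(m_1^2/m_2^2)\ll\pi$.

\end{document}
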